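\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}
\title{Invariant differential operators of maximal order on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether an $r$-linear invariant differential operator on tensor densities on the line can have order greater than $r(r+1)/2$. We prove that it cannot when at most two of the weights lie outside $\{0,1\}$. When all the arguments but one are functions, we classify the operators of order $r(r+1)/2$: there are exactly $r$ of them up to scalars, and their weights are given by a closed formula. For arbitrary weights, we show that invariance is equivalent to the vanishing of the symbol on a lattice simplex, and we deduce the bound for symbols which split into linear forms other than partial sums. The general case remains open.
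\end{abstract}

\maketitle

\section{Introduction}

For $d\in\C$, let $F_d$ be the space of polynomial tensor densities $f(t)(dt)^d$ on the line. An $r$-linear differential operator
\[
T:F_{d_1}\otimes\cdots\otimes F_{d_r}\longrightarrow F_\nu
\]
is \emph{invariant} if it commutes with the Lie derivatives along all vector fields. The description of such operators is the one-dimensional case of a problem of Veblen; see \cite{Kir,Gro}, and \cite{DMS} for recent work. For $r=1$, the only example of positive order is the differential $F_0\to F_1$. The case $r=2$ was settled by Grozman \cite{Gro} and the case $r=3$ by Bouarroudj \cite{Bou}. The maximal orders in these three cases are $1$, $3$ and $6$. Feigin and Fuks \cite{FF} classified the skew-symmetric operators for every $r$, and the largest order among them is $r(r+1)/2$.

It is therefore natural to ask whether $r(r+1)/2$ bounds the order of every $r$-linear invariant operator. When all the weights are $0$ or $1$, this follows from Dotsenko's work on the rational hit problem, as explained in \cite[Example~3.7]{CSWX}. For arbitrary weights, Chen, Su, Wu and Xiao \cite{CSWX} recently obtained the bound $r^2-r+1$, using restrictions to hyperplanes which go back to Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. They leave open a similar gap of a factor $2$ for a closely related stabilization order.

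\bigskip

We do not answer the question in full. We prove three results which hold in every arity. First, if $u$ of the weights equal $0$ and $k$ of them lie outside $\{0,1\}$, then the order is at most
\[
\binom r2+u+\gamma_k\,,\qquad\text{where }\ \gamma_0=0,\quad\gamma_1=1,\quad\gamma_k=\binom{k+1}2-1\ \ (k\geq2).
\]
This bound is optimal for $k\leq2$, and it gives a positive answer in that case. It also gives the expected asymptotic bound $(1/2+o(1))r^2$ whenever $k=o(r)$. The proof refines the argument of \cite{CSWX}; the gain comes from treating the target as one more point and from the order in which the hyperplanes are used. Second, we determine all the operators of order $r(r+1)/2$ on $F_\lambda\otimes F_0^{\otimes(r-1)}$. Besides the Wronskian of the differentials and its dual, there are $r-2$ further operators, which to our knowledge are new for $r\geq4$. Third, we reformulate invariance as an interpolation condition. For symbols which are products of linear forms, the number $r(r+1)/2$ then comes out of a double count, with no assumption on the weights.

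\bigskip

Section~2 fixes the notation and introduces the twisted modules needed for induction. The bound above is proved in Section~3, and the extremal operators are classified in Section~4. Section~5 contains the interpolation criterion and its application.

\section{Invariant operators and invariant functionals}

\subsection{Background}

We identify $F_d$ with $\C[t]$, on which the vector field $v(t)\partial_t$ acts by $f\mapsto vf'+dv'f$. For $\dd=(d_1,\ldots,d_r)$, the product $F_{d_1}\otimes\cdots\otimes F_{d_r}$ is $\C[x_1,\ldots,x_r]$, and $t^{j+1}\partial_t$ acts on it by
\[
L_j=\sum_{i=1}^r\bigl(x_i^{j+1}\partial_i+(j+1)d_ix_i^j\bigr).
\]
Let $\mathfrak l$ be the Lie algebra spanned by the fields $t^{j+1}\partial_t$ with $j\geq1$, which we also denote by $L_j$. It is generated by $L_1$ and $L_2$.

Commutation with $L_{-1}$ and $L_0$ forces an invariant operator to have the form
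\[
T(f_1,\ldots,f_r)=\sum_{|a|=N}c_a\,f_1^{(a_1)}\cdots f_r^{(a_r)},\qquad N=\nu-d_1-\cdots-d_r,
\]
with constant coefficients. The integer $N$ is its \emph{order}, and $P(\xi)=\sum c_a\xi^a$ is its \emph{symbol}. Let $\tau$ be the linear form $h\mapsto(P(\partial)h)(0)$ on $\C[x_1,\ldots,x_r]$. It is standard that $T$ is invariant if and only if $\tau\circ L_j=0$ for all $j\geq1$; see \cite[Corollary~3.6]{CSWX}. We write $S_N(\dd)$ for the space of invariant operators of order $N$. It is dual to the degree $N$ part of the $\mathfrak l$-coinvariants.

As an $\mathfrak l$-module, $F_0$ is the direct sum of $\C$ and $t\C[t]$. Differentiation maps the second summand isomorphically onto $F_1$, lowering degrees by one. Hence, for any set $Z$ of indices with $d_i=0$, we have
\begin{equation}\label{zeros}
S_N(\dd)\simeq\bigoplus_{Y\subseteq Z}S_{N-|Y|}(\dd^Y),
\end{equation}
where $\dd^Y$ is obtained by deleting the entries in $Z\setminus Y$ and replacing those in $Y$ by $1$.

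\subsection{Twisted modules}

The constructions in this subsection are those of \cite[Lemmas~3.2 and 3.3]{CSWX}, except that we give a weight to the origin.

\begin{definition}
A \emph{system of rank $s$} consists of weights $d_0,\ldots,d_s\in\C$ and exponents $b_{il}=b_{li}\in\N$ for $0\leq i<l\leq s$. Put $x_0=0$. For $v\in t\C[t]$, define an operator on $\C[x_1,\ldots,x_s]$ by
\[
U_v=\sum_{i=1}^sv(x_i)\partial_i+\sum_{i=0}^sd_iv'(x_i)+\sum_{i<l}b_{il}\frac{v(x_i)-v(x_l)}{x_i-x_l}-v'(0).
\]
A linear form $\sigma$ is an \emph{invariant functional} if $\sigma\circ U_v=0$ for every $v\in t\C[t]$.
\end{definition}

Taking $v=t$ shows that $\sigma$ is concentrated in degree
\[
D=1-\sum_{i=0}^sd_i-\sum_{i<l}b_{il}\,,
\]
which we call the \emph{degree} of the system. The space $S_N(\dd)$ is the space of invariant functionals for the system of rank $r$ with $d_0=1-\nu$ and zero exponents. Its degree is $N$.

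For $F(t,x)=\sum_{j\geq1}t^jh_j(x)$, the chain rule gives
\begin{equation}\label{chain}
\begin{aligned}
\sum_jU_{t^j}h_j={}&\sum_{i=1}^s\partial_i\bigl(F(x_i,x)\bigr)+\sum_{i=0}^s(d_i-1)F_t(x_i,x)\\
&+\sum_{i<l}b_{il}\frac{F(x_i,x)-F(x_l,x)}{x_i-x_l}\,.
\end{aligned}
\end{equation}
Set $\epsilon_l=1$ if $d_l=1$, and $\epsilon_l=2$ otherwise. For $0\leq p\leq s$, let
\[
B_p=\prod_{l\neq p}(x_p-x_l)^{\epsilon_l}.
\]

\begin{lemma}\label{relations}
Let $\sigma$ be an invariant functional, and assume $d_p\neq1$.
\begin{enumerate}
\item The form $\sigma$ vanishes on the ideal $(B_p)$.
\item If moreover $p\geq1$, $d_p\neq0$ and all the exponents are zero, then $\sigma$ vanishes on the ideal $(\partial_pB_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be any polynomial, and let $G=h\prod_{l\neq p}(t-x_l)^{\epsilon_l}$. The polynomial $F=(t-x_p)G$ vanishes at $t=x_0,\ldots,x_s$; in particular it is divisible by $t$. For $l\neq p$, either $d_l=1$ or $F_t(x_l,x)=0$. So \eqref{chain} equals $(d_p-1)B_ph$, which proves (1).

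For (2), take $F=G$, which is divisible by $t$ since $p\neq0$. Then \eqref{chain} equals
\[
\partial_p(B_ph)+(d_p-1)(\partial_pB_p)h=B_p\,\partial_ph+d_p(\partial_pB_p)h,
\]
and we conclude by (1).
\end{proof}

To \emph{merge} two indices $i,l$ of a system is to replace them by a single index of weight $d_i+d_l+b_{il}$, whose exponent with any other index $q$ is $b_{iq}+b_{lq}$. If $i$ or $l$ is $0$, the new index is $0$. The other weights do not change.

\begin{lemma}\label{restrict}
Let $\ell_1,\ldots,\ell_c$ be linear forms of the shape $x_i-x_l$ with $i\neq l$, and put $g_a=\ell_1\cdots\ell_a$. Let $\sigma\neq0$ be an invariant functional, for a system of rank $s$ and degree $D$, which vanishes on $(g_c)$. Let $a<c$ be maximal such that $\sigma$ does not vanish on $(g_a)$. Then $h\mapsto\sigma(g_ah)$ induces a nonzero invariant functional for a system of rank $s-1$ and degree $D-a$. This system is obtained by increasing the exponents according to the factors of $g_a$, and then merging the two indices of $\ell_{a+1}$.
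\end{lemma}

\begin{proof}
We have $U_v(g_ah)=g_aU'_vh$, where $U'_v$ is defined with the increased exponents. The operators $U'_v$ preserve the ideal $(\ell_{a+1})$, on which $h\mapsto\sigma(g_ah)$ vanishes. On the hyperplane $x_i=x_l$, the divided difference of $v$ at $x_i,x_l$ becomes $v'(x_i)$, and those at $x_i,x_q$ and at $x_l,x_q$ coincide. So $U'_v$ induces the operator of the merged system.
\end{proof}

\section{A bound on the order}

\begin{proposition}\label{bound}
Consider a system of rank $s$ and degree $D$ in which exactly $\kappa$ of the weights $d_0,\ldots,d_s$ differ from $1$. If it has a nonzero invariant functional $\sigma$, then
\[
D\leq\binom s2+\binom\kappa2.
\]
If equality holds, then the invariant functionals form a line. In that case, for any $p\neq q$ with $d_p\neq1$ and $d_q\neq1$, the form $\sigma$ does not vanish on the ideal $\bigl(B_p/(x_p-x_q)\bigr)$.
\end{proposition}

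\begin{proof}
We use induction on $s$, the case $s=0$ being clear. Let $s\geq1$. We have $\kappa\geq1$, since otherwise $D<0$. Choose $p$ with $d_p\neq1$. We list the $s+\kappa-1$ linear factors of $B_p$ with the $s+1-\kappa$ simple ones first. If an index $q$ as in the statement is given, we end the list with $x_p-x_q$. By Lemma~\ref{relations}~(1), we can apply Lemma~\ref{restrict} to this list.

If $\ell_{a+1}$ is a simple factor, then $a\leq s-\kappa$, and the merged system has at most $\kappa$ weights different from $1$. Therefore
\[
D\leq s-\kappa+\binom{s-1}2+\binom\kappa2=\binom s2+\binom\kappa2-(\kappa-1).
\]
Otherwise $a\leq s+\kappa-2$, and the merged system has at most $\kappa-1$ such weights. Therefore
\[
D\leq s+\kappa-2+\binom{s-1}2+\binom{\kappa-1}2=\binom s2+\binom\kappa2.
\]

In both cases, equality in the proposition forces $a=s+\kappa-2$, so that $\ell_{a+1}$ is the last factor. It also forces equality for the merged system. This holds for every nonzero $\sigma$. Hence $\sigma\mapsto\sigma(g_{s+\kappa-2}\,\cdot\,)$ is an injective linear map into a space which is a line by induction. The last two assertions follow.
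\end{proof}

The next lemma adapts the final step in the proof of \cite[Theorem~3.4]{CSWX}.

\begin{lemma}\label{strict}
In Proposition~{\rm\ref{bound}}, assume that $\kappa\geq3$, that all the exponents are zero, and that $d_p\notin\{0,1\}$ for some $p\geq1$. Then the inequality is strict.
\end{lemma}

\begin{proof}
Suppose that equality holds, and choose $q\neq p$ with $d_q\neq1$. Then
\[
\sigma'(h)=\sigma\Bigl(\frac{B_p}{x_p-x_q}\,h\Bigr)
\]
is a nonzero invariant functional for a system in which $p$ and $q$ are merged. Its degree is $D'=\binom{s-1}2+\binom{\kappa-1}2$. Let $R=\prod_{l\neq p,q}(x_p-x_l)$. We have
\[
R\,\partial_pB_p\equiv\frac{2RB_p}{x_p-x_q}\pmod{B_p},
\]
so Lemma~\ref{relations} shows that $\sigma'$ vanishes on $(R)$.

Apply Lemma~\ref{restrict} to the $s-1$ factors of $R$, listing first the $s+1-\kappa$ factors with $d_l=1$. The resulting system has rank $s-2$. It has at most $\kappa-1$ weights different from $1$ if the third merged index has weight $1$, and at most $\kappa-2$ otherwise. Proposition~\ref{bound} now gives
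\[
D'\leq\binom{s-2}2+\max\Bigl\{s-\kappa+\binom{\kappa-1}2,\ s-2+\binom{\kappa-2}2\Bigr\}=\binom{s-1}2+\binom{\kappa-2}2.
\]
This contradicts the value of $D'$, because $\kappa\geq3$.
\end{proof}

\begin{theorem}\label{main}
Assume that $u$ of the weights $d_1,\ldots,d_r$ equal $0$ and that $k$ of them lie outside $\{0,1\}$. If $S_N(\dd)\neq0$, then
\[
N\leq\binom r2+u+\gamma_k\,.
\]
In particular, we have $N\leq r(r+1)/2$ if $k\leq2$, and more generally if at least $\binom k2-1$ of the weights equal $1$.
\end{theorem}

\begin{proof}
By \eqref{zeros}, it is enough to treat the case $u=0$. The associated system has $\kappa\in\{k,k+1\}$. If $k\leq1$ or $\kappa=k$, we have $\binom\kappa2\leq\gamma_k$, and Proposition~\ref{bound} applies. Otherwise Lemma~\ref{strict} applies. For the last assertion, note that $\gamma_k-k$ equals $0$ for $k\leq2$ and $\binom k2-1$ for $k\geq2$.
\end{proof}

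\section{Operators of maximal order}

In this section we put $N=r(r+1)/2$ and $M=\{r-1,r-3,\ldots,1-r\}$. For $m\in M$, let
\[
\lambda_m=\frac{1-N}2+\frac m4\sqrt{4N+5-m^2}\,.
\]
These numbers increase strictly with $m$, since $2m^2<4N+5$. They range from $\lambda_{1-r}=1-N$ to $\lambda_{r-1}=0$.

\begin{theorem}\label{class}
A nonzero invariant operator $F_\lambda\otimes F_0^{\otimes(r-1)}\to F_{\lambda+N}$ exists if and only if $\lambda=\lambda_m$ for some $m\in M$. It is then unique up to a scalar, it is skew-symmetric in the $r-1$ functions, and it depends only on their differentials.
\end{theorem}

\subsection{Reduction to a recurrence}

We write $z$ for the variable of $F_\lambda$, and $x_1,\ldots,x_{r-1}$ for the other variables. Let $\Lambda\subseteq F_1^{\otimes(r-1)}$ be the submodule of alternating polynomials. We grade it so that $\Delta=\prod_{i<l}(x_i-x_l)$ has degree $0$.

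\begin{lemma}\label{alt}
The space $S_N(\lambda,0^{r-1})$ is isomorphic to $S_{\binom r2+1}(\lambda,1^{r-1})$. The latter has dimension at most one, and its elements are skew-symmetric in the last $r-1$ arguments.
\end{lemma}

\begin{proof}
Apply \eqref{zeros} to the last $r-1$ indices. By Proposition~\ref{bound} with $\kappa\leq2$, the summand indexed by $Y$ vanishes unless
\[
N\leq|Y|+\binom{|Y|+1}2+1=\binom{|Y|+2}2.
\]
So only $|Y|=r-1$ contributes.

If this summand is nonzero, then $\kappa=2$ and equality holds in Proposition~\ref{bound}. It is therefore a line, and $\sigma\mapsto\sigma(zx_1\cdots x_{r-1}\,\cdot\,)$ is injective on it. This map commutes with the permutations of the $x_i$. Its target is the space of invariant functionals for a system of rank $r-1$ and degree $\binom{r-1}2$ which is symmetric in the $x_i$ and has $\kappa\leq1$. By Proposition~\ref{bound}, the target is a line. It contains the nonzero alternating form of degree $\binom{r-1}2$, because there are no alternating polynomials of smaller degree. Hence $\sigma$ is alternating.
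\end{proof}

We must therefore decide when the $\mathfrak l$-coinvariants of $F_\lambda\otimes\Lambda$ are nonzero in degree $r$. Put $c_p=p(2r+1-p)/2$, and define elements of $U(\mathfrak l)$ by
\[
w_0=1,\qquad w_p=\frac1{c_p}\sum_{j=1}^p(-1)^{j-1}L_jw_{p-j}\quad(1\leq p\leq r).
\]

\begin{lemma}\label{present}
The map $U(\mathfrak l)\to\Lambda$, $w\mapsto w\Delta$, is surjective. It is bijective in degrees less than $r$, and its kernel in degree $r$ is spanned by $w_r$.
\end{lemma}

\begin{proof}
By Proposition~\ref{bound} with $\kappa\leq1$, the coinvariants of $F_1^{\otimes(r-1)}$ vanish above the degree of the polynomial $\Delta$. So $\Delta$ generates the direct summand $\Lambda$. In degree $p$, the dimension of $U(\mathfrak l)$ is the number of partitions of $p$, and that of $\Lambda$ is the number of such partitions with at most $r-1$ parts. It remains to show that $w_r\neq0$ and $w_r\Delta=0$.

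The character of $\mathfrak l$ sending $L_1$ to $1$ and the other $L_j$ to $0$ takes the value $1/(c_1\cdots c_r)$ on $w_r$. Thus $w_r\neq0$.

Let $e_p$ be the $p$-th elementary symmetric polynomial in the $x_i$, and let $e_p^{(i)}$ be the one omitting $x_i$. On $F_1^{\otimes(r-1)}$ we have $L_jh=\sum_i\partial_i(x_i^{j+1}h)$. Hence
\[
\sum_{j=1}^p(-1)^{j-1}L_j(e_{p-j}\Delta)=\sum_i\partial_i\bigl(x_i^2e_{p-1}^{(i)}\Delta\bigr).
\]
The right-hand side is zero for $p=r$. For $p<r$, it is alternating and has degree at most $r-1$ in each variable, so it is a multiple of $e_p\Delta$. The lexicographically leading monomial of $e_p\Delta$ occurs in it with coefficient $\sum_{i=1}^p(r+1-i)=c_p$. By induction, we get $w_p\Delta=e_p\Delta$ for all $p\leq r$, and $e_r=0$.
\end{proof}

Let $w\mapsto w^*$ be the antipode of $U(\mathfrak l)$. The map $f\otimes w\mapsto w^*f$ identifies the coinvariants of $F_\lambda\otimes U(\mathfrak l)$ with $F_\lambda$. By Lemma~\ref{present}, the coinvariants of $F_\lambda\otimes\Lambda$ in degree $r$ are the quotient of $\C z^r$ by $w_r^*\cdot1$. Define numbers $s_p$ by $(-1)^pw_p^*z^{r-p}=s_pz^r$. Then $s_0=1$ and
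\begin{equation}\label{rec}
c_ps_p=\sum_{j=1}^p\bigl(r-p+(j+1)\lambda\bigr)s_{p-j}\qquad(1\leq p\leq r).
\end{equation}
We have shown that $S_N(\lambda,0^{r-1})\neq0$ if and only if $s_r=0$.

\subsection{Solving the recurrence}

The evaluation below rests on a terminating form of Watson's ${}_3F_2$ summation \cite{Bai}, whose short proof we include. The product is of the same kind as those attached by Feigin and Fuks to singular vectors of the Virasoro algebra, here at central charge $-2$.

\begin{lemma}\label{watson}
We have
\[
s_r=\frac{4^r}{(2r)!}\prod_{m\in M}(\lambda-\lambda_m).
\]
\end{lemma}

\begin{proof}
Let $\Phi(y)=\sum_{p\leq r}s_py^p$ and $\theta=y\,d/dy$. Relation \eqref{rec} says that, modulo $y^{r+1}$,
\[
\theta(\theta-2r-1)\Phi+\frac{2y}{1-y}(r-\theta)\Phi+\frac{2\lambda y(2-y)-2y}{(1-y)^2}\,\Phi=0.
\]
This is a Fuchsian equation with singular points $0,1,\infty$. Choose $\alpha,\beta$ such that
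\[
\alpha^2=\tfrac94-2\lambda,\qquad\beta^2=2\lambda+2N+\tfrac14.
\]
The exponents are $0$ and $2r+1$ at $0$, they are $-\frac12\pm\alpha$ at $1$, and they are $\frac12-r\pm\beta$ at $\infty$. Dividing by $(1-y)^{\alpha-1/2}$ thus gives the hypergeometric equation with parameters
\[
a=\alpha+\beta-r,\qquad b=\alpha-\beta-r,\qquad c=-2r.
\]
Its recurrence determines the coefficients uniquely up to degree $2r$. Writing $(\,\cdot\,)_j$ for the rising factorial and $e=(a+b+1)/2$, we obtain
\begin{equation}\label{sum}
s_r=\sum_{j=0}^r\frac{(a)_j(b)_j}{j!\,(-2r)_j}\,\frac{(1-e-r)_{r-j}}{(r-j)!}
=\frac{(-1)^r(e)_r}{r!}\sum_{j=0}^r\frac{(a)_j(b)_j}{j!\,(e)_j}\,\frac{(-r)_j}{(-2r)_j}\,.
\end{equation}

Regard \eqref{sum} as a polynomial in independent variables $a,b$. It has degree $2r$, and its top term is $(-1)^r(ab)^r/(2r)!$. Suppose that $a=-n$, where $n$ is odd and $1\leq n\leq2r-1$, and let $b$ be generic. The Gegenbauer polynomial $G(y)={}_2F_1(-n,b;e;y)$ satisfies $G(1-y)=-G(y)$. For $\rho>0$, the linear form $y^j\mapsto(\rho)_j/(2\rho)_j$ is integration against a symmetric beta distribution, so it kills $G$. By rationality in $\rho$, this remains true at $\rho=-r$, where $(2\rho)_j\neq0$ for $j\leq n$. Hence \eqref{sum} vanishes at $a=-n$, and by symmetry at $b=-n$. We have found $2r$ distinct linear factors, so
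\[
s_r=\frac{(-1)^r}{(2r)!}\prod_{m\in M}(\alpha+\beta+m)(\alpha-\beta+m).
\]
The factors indexed by $m$ and $-m$, for $m\neq0$, have product
\[
(4\lambda+2N-2)^2-m^2(4N+5-m^2)=16(\lambda-\lambda_m)(\lambda-\lambda_{-m}).
\]
The value $m=0$ occurs exactly when $r$ is odd, and it contributes $\alpha^2-\beta^2=-4(\lambda-\lambda_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{class}}]
Combine Lemma~\ref{alt}, the criterion following \eqref{rec}, and Lemma~\ref{watson}.
\end{proof}

\begin{example}
The weights $\lambda_m$ for small $r$ are as follows. The first two rows lie in the range covered by \cite{Gro,Bou}.
\[
\begin{array}{c|c|l}
r&N&\lambda_m\\\hline
2&3&0,\ -2\\
3&6&0,\ -5/2,\ -5\\
4&10&0,\ (-9\pm\sqrt{11})/2,\ -9\\
5&15&0,\ -7\pm\sqrt{61}/2,\ -7,\ -14
\end{array}
\]
\end{example}

\begin{corollary}
For $r\geq2$, $k\leq2$ and $0\leq u\leq r-k$, the bound $\binom r2+u+\gamma_k$ in Theorem~{\rm\ref{main}} is attained.
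\end{corollary}

\begin{proof}
Substituting differentials of functions for $u$ one-forms reduces us to the case $u=0$. For $k=0$, take the Wronskian of $r$ one-forms. For $k=1$, take the operator of order $\binom r2+1$ on $F_{1-N}\otimes F_1^{\otimes(r-1)}$ found above. For $k=r=2$, take Grozman's operator of order $3$ on $F_{-2/3}^{\otimes2}$.

For $k=2$ and $r\geq3$, choose $m\in M$ with $|m|<r-1$. Theorem~\ref{class} gives an operator of order $\binom r2+2$ on $F_{\lambda_m}\otimes F_0\otimes F_1^{\otimes(r-2)}$. Its formal adjoint with respect to the function is invariant and has the same order. Its weights are $\lambda_m$, $1-\lambda_m-N=\lambda_{-m}$, and $r-2$ ones. The first two are negative.
\end{proof}

\section{Invariant operators and lattice simplices}

We now return to arbitrary weights and an arbitrary order $N$.

\begin{proposition}\label{interp}
A homogeneous polynomial $P(\xi_1,\ldots,\xi_r)$ of degree $N$ is the symbol of an invariant operator with weights $\dd$ if and only if
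\[
P(\dd+a)=0\qquad\text{for all }a\in\N^r\text{ with }|a|<N.
\]
\end{proposition}

\begin{proof}
Extend $\tau$ to power series, so that $P(\xi)=\tau(e^{\xi_1x_1+\cdots+\xi_rx_r})$. The formal diffeomorphism $\phi(t)=e^t-1$ acts on densities by
\[
\phi^*(x^a)=\prod_i(e^{x_i}-1)^{a_i}e^{d_ix_i}.
\]
Thus $\tau(\phi^*x^a)$ is the iterated forward difference of $P$ of multi-order $a$ at $\dd$. It equals $\tau(x^a)$ whenever $|a|\geq N$. So the stated vanishing is equivalent to $\tau\circ\phi^*=\tau$.

Now $\phi$ is the time-one flow of a formal vector field $(t^2/2-t^3/12+\cdots)\partial_t$. Modulo terms of degree greater than $N$, the map $\phi^*$ is unipotent, with logarithm $L=L_1/2-L_2/12+\cdots$. Hence $\tau\circ\phi^*=\tau$ if and only if $\tau\circ L=0$. Evaluated in degrees $N-1$ and $N-2$, this gives $\tau\circ L_1=\tau\circ L_2=0$, which is invariance. The converse is clear.
\end{proof}

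When $P$ is a product of linear forms, Proposition~\ref{interp} describes a covering by hyperplanes. Let
\[
A=\{a\in\C^n\mid a_1+\cdots+a_n=N-1\},\qquad\Sigma=A\cap\N^n.
\]
A polynomial of degree less than $N$ on $A$ which vanishes on $\Sigma$ is zero, so at least $N$ hyperplanes of $A$ are needed to cover $\Sigma$. Call a hyperplane $\sum c_ia_i=\mathrm{const}$ \emph{oblique} if the $c_i$ take at least three distinct values. The case $n=3$ of the next lemma is contained in Problem~1 of the 2025 International Mathematical Olympiad.

\begin{lemma}\label{cover}
If $N\geq1$ hyperplanes of $A$ cover $\Sigma$, then at most $\binom n2$ of them are oblique.
\end{lemma}

\begin{proof}
We use induction on $n$ and $N$. The cases $n=2$ and $N=1$ are clear. If one of the hyperplanes is $\{a_i=0\}$, the others cover a translate of the simplex attached to $N-1$, and we are done by induction. So assume that this does not happen.

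For $n=3$, each line contains at most two of the $3(N-1)$ boundary points of $\Sigma$. Hence $N\leq3$.

Let $n\geq4$, and let $S$ be the number of oblique hyperplanes. For each $i$, the traces of our hyperplanes on $\{a_i=0\}$ cover a facet of $\Sigma$. None of these traces is empty, since $N$ of them are needed. By induction, at most $\binom{n-1}2$ are oblique. An oblique hyperplane has a non-oblique trace only if its coefficients take exactly three values and the value $c_i$ occurs once. As $n\geq4$, this happens for at most two indices $i$. Therefore $(n-2)S\leq n\binom{n-1}2$, that is, $S\leq\binom n2$.
\end{proof}

\begin{theorem}\label{split}
Let $T\neq0$ be an $r$-linear invariant operator with arbitrary weights, whose symbol is a product of linear forms. Then at most $r(r+1)/2$ of these forms are not proportional to a partial sum $\sum_{i\in I}\xi_i$. For $r\geq2$, this number is attained.
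\end{theorem}

\begin{proof}
Put $a_0=N-1-|a|$, and apply Proposition~\ref{interp} and Lemma~\ref{cover} with $n=r+1$. The hyperplane attached to a factor $\sum c_i\xi_i$ has coefficients $0,c_1,\ldots,c_r$. It is oblique exactly when the factor is not proportional to a partial sum.

For the last assertion, take $N=r(r+1)/2$, all $d_i$ equal to $d=(1-N)/(r+1)$, and
\[
P=\prod_{0\leq i<l\leq r}(\xi_i-\xi_l),\qquad\xi_0=-\xi_1-\cdots-\xi_r.
\]
At the point $\dd+a$ we have $\xi_i=d+a_i$ for $0\leq i\leq r$. The $r+1$ nonnegative integers $a_i$ have sum less than $r(r+1)/2$, so two of them coincide and $P$ vanishes. This is one of the operators of \cite{FF}. For $r=2$ it is Grozman's operator, and the three lines are the medians of the triangle.
\end{proof}

\begin{example}
Take $r=3$ and $\lambda=-5/2$ in Theorem~\ref{class}. Write $\xi_1,\xi_2$ for the variables attached to the two functions and $\eta$ for the third one, and set $\zeta=2\eta+\xi_1+\xi_2$. The symbol is
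\[
\xi_1\xi_2(\xi_1-\xi_2)\,\zeta\,\bigl(4\zeta^2-3(\xi_1+\xi_2)^2+11(\xi_1-\xi_2)^2\bigr).
\]
Indeed, up to exchanging $\xi_1$ and $\xi_2$, the points of the simplex missed by the linear factors are $(\xi_1,\xi_2,\zeta)=(2,1,\pm2)$ and $(3,1,\pm1)$. The quadric vanishes on them.
\end{example}

\begin{remark}
By Proposition~\ref{interp}, the question left open can be stated without reference to differential operators. If a hypersurface of degree $N$ in $\C^r$ is a cone with vertex at a point of $\C^r$, and if it contains all $a\in\N^r$ with $|a|<N$, must we have $N\leq r(r+1)/2$?
\end{remark}

\end{document}
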